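\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hc}{\overline{\mathbb H}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Effective conductivity of the honeycomb tessellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The three-color honeycomb is the tiling of the plane by regular hexagons of three conductivities, with neighboring hexagons of different colors. Fel, Machavariani and Bergman conjectured that its effective conductivity is an algebraic function. We compute the effective conductivity exactly, at arbitrary contrast, when two of the three conductivities are equal. The answer is a ratio of combinations of two very-well-poised hypergeometric series. We then show that this function satisfies no algebraic differential equation, which disproves the conjecture.
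\end{abstract}

\tableofcontents

\section{Introduction}

A periodic planar composite is a measurable function $c:\R^2\to\R_{>0}$ that is invariant under a lattice of translations and bounded away from $0$ and $\infty$. For $E\in\R^2$, the equation $\operatorname{div}(c\nabla u)=0$ has a solution $u\in H^1_{\mathrm{loc}}$, unique up to a constant, such that $u(z)-E\cdot z$ is periodic. The linear map that sends $E$ to the average of $c\nabla u$ is the \textit{effective conductivity}. It is a scalar if $c$ is invariant under a rotation of order three.

Color the tiling by regular hexagons with three colors so that adjacent tiles have different colors, and give the tiles of color $j$ the conductivity $\sigma_j$. We call this composite the \textit{honeycomb}, and we denote its effective conductivity by $\sigma_e(\sigma_1,\sigma_2,\sigma_3)$. Let
$$
f(\sigma):=\sigma_e(\sigma,1,1).
$$
This is the effective conductivity of a hexagonal array of hexagonal inclusions that occupy one third of the plane.

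Few periodic composites have been solved exactly. The duality of Keller and Dykhne (\cite{Kel64}, \cite{Dyk71}) gives $\sqrt{\sigma_1\sigma_2}$ for the checkerboard. For the square array of squares that occupy a quarter of the plane, Obnosov (\cite{Obn99}) obtained $\sqrt{(1+3\sigma)/(3+\sigma)}$. Both are special cases of the algebraic formula for the four-color checkerboard, conjectured by Mortola and Steff\'e (\cite{MS85}) and proved by Craster and Obnosov (\cite{CO01}) and by Milton (\cite{Mil01}). Craster and Obnosov also solved a three-color tiling by rhombi (\cite{CO04}).

For the honeycomb, duality gives $\sigma_e=\sigma_3$ when $\sigma_1\sigma_2=\sigma_3^2$ (\cite{Dyk71}). We know of no other exact value at finite positive conductivities. Fel, Machavariani and Bergman (\cite{FMB00}) proposed the \textit{algebraicity conjecture}: the effective conductivity of an isotropic regular composite that is symmetric in three components is an algebraic function of $\sigma_1,\sigma_2,\sigma_3$. Their best evidence came from the honeycomb. If $I_1,I_2,I_3$ are the elementary symmetric polynomials in the $\sigma_j$, then the positive root of
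\begin{equation}\label{cubic}
\sigma_e^3+AI_1\sigma_e^2-AI_2\sigma_e-I_3=0,\qquad A=11.37,
\end{equation}
fits their numerical data with relative error $2.6\times10^{-4}$. Barash and Khalatnikov (\cite{BK15}) later studied the honeycomb by perturbation theory and numerically. See \cite{Fel25} for a recent account of the problem.

Our first result is a formula for $f$. Given $\sigma>0$, define $\alpha,\beta\in(\frac14,\frac12)$ and $q>0$ by
\begin{equation}\label{exponents}
\cos2\pi\alpha=-\frac1{1+\sigma},\qquad \cos2\pi\beta=-\frac{\sigma}{1+\sigma},\qquad q=\sqrt3\cot\pi\alpha=\sqrt{\frac{3\sigma}{\sigma+2}}.
\end{equation}
Let $\cN=\{\alpha,1-\alpha,\beta,1-\beta\}$. For $\nu\in\cN$, let
\begin{equation}\label{series}
S_\nu:=\sum_{x\in\nu+\Z_{\ge0}}\Big(x-\frac16\Big)\frac{\Gamma(x-\frac13)}{\Gamma(x+1)}\prod_{\mu\in\cN}\frac{\Gamma(x+\mu-\frac13)}{\Gamma(x+\mu)}.
\end{equation}
The summand is asymptotic to $x^{-5/3}$. Up to normalization, $S_\nu$ is a very-well-poised ${}_6F_5(1)$.

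\begin{theorem}\label{main}
For every positive $\sigma\neq1$,
$$
f(\sigma)=q\,\frac{(1+q)S_\alpha+(1-q)S_{1-\alpha}}{(1+q)S_\alpha-(1-q)S_{1-\alpha}}.
$$
\end{theorem}

For example, summing the series gives $f(3)\approx1.4032$ and $f(\infty)\approx2.0424$, while (\ref{cubic}) gives $1.4030$ and $2.0430$. Our second result shows that no equation of higher degree can remove this discrepancy.

\begin{theorem}\label{trans}
There is no non-zero polynomial $P$ with complex coefficients such that $P(\sigma,f,f',\dots,f^{(m)})\equiv0$. In particular $\sigma_e(\sigma_1,\sigma_2,\sigma_3)$ is not an algebraic function, and the algebraicity conjecture is false.
\end{theorem}

It follows that $f$ is not an elementary function, and that it is not a ratio of solutions of linear differential equations with algebraic coefficients. We do not obtain a closed formula for three arbitrary conductivities. However, Theorem \ref{main} determines the expansion of $\sigma_e(\sigma_1,\sigma_2,\sigma_3)$ about a homogeneous medium through eighth order (Corollary \ref{three}).

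As in \cite{Obn99}, \cite{CO01}, \cite{CO04}, we begin by using a conformal map to turn the conductivity equation into a Riemann--Hilbert problem (Proposition \ref{reduction}). We solve this problem by applying a fractional derivative of order $\frac13$ to four series of Gauss hypergeometric functions (Proposition \ref{solution}). The use of an Euler transform to lower the rank of a connection problem is the idea behind Katz's middle convolution (\cite{Katz96}). The contour integrals that we use are of the kind found in the theory of the Jacobi transform and of Wilson polynomials (\cite{Koo84}, \cite{Wil80}). We do not need any theorems from these subjects, only the classical facts collected in the Appendix.

\section{Periodic composites}

\subsection{Basic properties}\label{basic}

We recall some standard properties of $\sigma_e$ (see \cite{Mil02}, \cite{FMB00}). It is positive, real analytic and homogeneous of degree one on $\R_{>0}^3$. It is symmetric, because every permutation of the colors is induced by an isometry. It satisfies the duality relation
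$$
\sigma_e(\sigma_1,\sigma_2,\sigma_3)\,\sigma_e(\sigma_1^{-1},\sigma_2^{-1},\sigma_3^{-1})=1.
$$

\subsection{Reduction to a triangle}

Until the end of Section \ref{sec:formula}, we fix a positive $\sigma\neq1$ and let $c$ be the honeycomb with conductivities $(\sigma,1,1)$. We identify $\R^2$ with $\C$. Place the tiling so that three hexagons with centers $-1$ and $e^{\pm i\pi/3}$ meet at $0$, and so that the first of them has conductivity $\sigma$. Let $T$ be the closed triangle with vertices
$$
O=-1,\qquad \tfrac12,\qquad O'=e^{i\pi/3}.
$$
Its angles are $\frac\pi6,\frac\pi2,\frac\pi3$. The reflections in its sides preserve $c$ and generate a crystallographic group with fundamental domain $T$. We write $(a,b)^\perp=(-b,a)$.

\begin{lemma}\label{triangle}
Let $u=(u_1,u_2)$ and $v=(v_1,v_2)$ be continuous maps $T\to\R^2$ of class $H^1$ such that $\nabla v_j=c(\nabla u_j)^\perp$ for $j=1,2$. Suppose that on each side of $T$, the normal component of $u$ and the tangential component of $v$ are constant. Then
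$$
\sqrt3\,\big(v_1(O')-v_1(O)\big)=f(\sigma)\big(u_1(O')-u_1(O)\big).
$$
\end{lemma}

\begin{proof}
Write $z=(x,y)$. A vector field $Ez+b$ with $E\in\R$ and $b\in\R^2$ has constant normal component on each side. If the three constants are zero, then the field vanishes at the three vertices, so it is zero. Therefore we can write
$$
u=Ez+b+\varphi,\qquad v=E'(y,-x)+b'+\chi,
$$
where $\varphi$ has zero normal component and $\chi$ has zero tangential component on $\partial T$.

For an element $\gamma$ of the reflection group with linear part $L$, set
$$
\varphi(\gamma z)=L\varphi(z),\qquad \chi(\gamma z)=(\det L)L\chi(z).
$$
These extensions are continuous and periodic, and they belong to $H^1_{\mathrm{loc}}$. The resulting extensions of $u$ and $v$ satisfy $Du(\gamma z)=L\,Du(z)L^{-1}$ and $Dv(\gamma z)=(\det L)L\,Dv(z)L^{-1}$. Hence $\nabla v_j=c(\nabla u_j)^\perp$ on the whole plane. In particular $\operatorname{div}(c\nabla u_1)=0$, and taking averages gives $E'=f(\sigma)E$.

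Finally, $\varphi$ and $\chi$ vanish at the vertices of $T$, and $O'-O=(\frac32,\frac{\sqrt3}2)$.
\end{proof}

\section{Corner solutions}

\subsection{Notation}

Let $\cN_1=\{\alpha,1-\alpha\}$ and $\cN_2=\{\beta,1-\beta\}$. Since $\sigma\ne1$, the four elements of $\cN$ are distinct and different from $\frac13$ and $\frac23$. We use the following functions of $\nu\in\cN$, usually without writing the argument:
$$
\theta=\pi\nu,\qquad s_\pm=\sin(\theta\pm\tfrac\pi3),\qquad c_\pm=\cos(\theta\pm\tfrac\pi3),\qquad
\varepsilon=\begin{cases}1&\text{on }\cN_1,\\-1&\text{on }\cN_2.\end{cases}
$$
We also set $e^+=1$, $e^-=\varepsilon$ and $\kappa=1/\sqrt3$. By (\ref{exponents}),
\begin{equation}\label{eta}
s_+s_-=\sin^2\theta-\tfrac34=\varepsilon\eta,\qquad\text{where }\ \eta:=\frac{1-\sigma}{4(1+\sigma)}\neq0.
\end{equation}
Sums with no indicated range are over $\nu\in\cN$.

Let $\HH$ be the upper half-plane and $\Hc$ its closure in $\C$. A function \textit{of type} $p$ is a function $y(X)=X^pH(X)$, where $H$ is holomorphic on $\C\setminus[1,\infty)$ and real on $(-\infty,1)$. We view $y$ as a function on $\HH$ using the principal branch of $X^p$. Its values on $\R$ are always limits from above. We say that $y$ is \textit{admissible} if it extends continuously to $\Hc\cup\{\infty\}$ and $y'\in L^2(\HH)$.

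\subsection{The connection problem}

\begin{proposition}\label{reduction}
Let $y_\nu$ be admissible of type $\nu$ for each $\nu\in\cN$, and let $p^+,p^-$ be admissible of type $0$. Define
\begin{align*}
A^\pm&=\sum e^\pm y_\nu+p^\pm,\\
B^\pm&=\sum e^\pm s_\pm\sin\theta\;y_\nu,\\
C^\pm&=\sum e^\pm(\cos2\theta\pm\kappa\sin2\theta)\,y_\nu+p^\pm.
\end{align*}
Suppose that $\re A^\pm$, $\re B^\pm$ and $\im C^\pm$ are constant on $[1,\infty)$. Then the real numbers $Y_\nu:=e^{-i\theta}y_\nu(\infty)$ satisfy
$$
q\,(Y_\alpha+Y_{1-\alpha})=f(\sigma)\,(Y_\alpha-Y_{1-\alpha}).
$$
\end{proposition}

\begin{proof}
Let $M=\frac12e^{2\pi i/3}$ be the midpoint of $OO'$. Cut $T$ into the triangles
$$
T_1=(0,\tfrac12,O'),\qquad T_2=(0,O',M),\qquad T_3=(0,M,O).
$$
Consecutive triangles are mirror images of each other. We have $c=1$ on $T_1\cup T_2$ and $c=\sigma$ on $T_3$.

Let $X(z)$ be the conformal map from $T_1$ to $\HH$ that sends $0,\frac12,O'$ to $0,1,\infty$, and extend it to $T$ by Schwarz reflection. A continuous branch of $\arg X$ takes values in $[(j-1)\pi,j\pi]$ on $T_j$. In each $T_j$, the side opposite to $0$ is mapped to $[1,\infty]$. Writing $y_\nu=X^\nu H_\nu$, let $\hat y_\nu(z)=X(z)^\nu H_\nu(X(z))$, with this branch of the argument. Let $p_1=\frac12(p^++p^-)$ and $p_2=\frac12(p^+-p^-)$, and view them as functions of $z$ in the same way.

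Define $u,v$ on $T_1\cup T_2$ by
$$
u_1+iv_1=\sum_{\cN_1}\hat y_\nu+p_1,\qquad u_2+iv_2=-i\Big(\sum_{\cN_2}\hat y_\nu+p_2\Big),
$$
and on $T_3$ by
$$
u_1+\frac{iv_1}\sigma=\sum_{\cN_1}\frac{\cos2\theta}{\cos\theta}e^{-3i\theta}\hat y_\nu+p_1,\qquad
u_2+\frac{iv_2}\sigma=-i\Big(-\sum_{\cN_2}2\cos\theta\,e^{-3i\theta}\hat y_\nu+\frac{p_2}\sigma\Big).
$$
The Cauchy--Riemann equations give $\nabla v_j=c(\nabla u_j)^\perp$ in both regions.

On the interface $[0,M]$ we have $X\in[0,1]$ and $\hat y_\nu=e^{2i\theta}y_\nu(X)$. By (\ref{exponents}), $-\sigma\cos2\theta=2\cos^2\theta$ on $\cN_1$ and $-\cos2\theta=2\sigma\cos^2\theta$ on $\cN_2$. It follows that the traces of $u_j$ and $v_j$ from the two sides agree. They are
\begin{align*}
U_1&=\sum_{\cN_1}\cos2\theta\,y_\nu+p_1,& V_1&=\sum_{\cN_1}\sin2\theta\,y_\nu,\\
U_2&=\sum_{\cN_2}\sin2\theta\,y_\nu,& V_2&=-\sum_{\cN_2}\cos2\theta\,y_\nu-p_2.
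\end{align*}
Thus $u$ and $v$ are continuous on $T$. They are in $H^1$ by conformal invariance of the Dirichlet integral. We now check the boundary conditions of Lemma \ref{triangle}.
\begin{enumerate}
\item On the horizontal side, $\arg X$ is $0$ or $3\pi$ and $X\le1$. Hence $u_2=v_1=0$.
\item On the vertical side, $u_1=\frac12\re(A^++A^-)$ and $v_2=-\frac12\re(A^+-A^-)$ are constant.
\item The side $OO'$ has tangent $(1,\kappa)$ and normal $(-\kappa,1)$. The formulas for $U_j$ and $V_j$ define holomorphic functions on $\HH$, which extend to the lower half-plane by reflection in $(0,1)$. We have $u_j+iv_j=U_j+iV_j$ on $T_2$ and $u_j+iv_j/\sigma=U_j+iV_j/\sigma$ on $T_3$. So it suffices to show that on $[1,\infty)$, the functions $U_2-\kappa U_1$ and $V_1+\kappa V_2$ have constant real part, and the functions $U_1+\kappa U_2$ and $\kappa V_1-V_2$ have constant imaginary part. Since $\kappa(1-\cos2\theta)\pm\sin2\theta=4\kappa s_\pm\sin\theta$, we have
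\begin{align*}
(U_2-\kappa U_1)\pm(V_1+\kappa V_2)&=4\kappa B^\pm-\kappa A^\pm,\\
(U_1+\kappa U_2)\pm(\kappa V_1-V_2)&=C^\pm,
\end{align*}
so this follows from the hypothesis.
\end{enumerate}

At $O'$ we have $\hat y_\nu=e^{i\theta}Y_\nu$, and at $O$ we have $\hat y_\nu=e^{3i\theta}Y_\nu$. The function $p_1$ takes the same real value at both points. Therefore
\begin{align*}
v_1(O')-v_1(O)&=\sin\pi\alpha\,(Y_\alpha+Y_{1-\alpha}),\\
u_1(O')-u_1(O)&=\frac{\sin^2\pi\alpha}{\cos\pi\alpha}(Y_\alpha-Y_{1-\alpha}).
\end{align*}
Now apply Lemma \ref{triangle}.
\end{proof}

\section{Solution of the connection problem}

\subsection{Four series of hypergeometric functions}

Let $F={}_2F_1$ and $\xi_\nu=\nu-\frac16>0$. Define
\begin{align*}
W(\xi)&:=\xi\prod_{\mu\in\cN}\frac{\Gamma(\xi+\xi_\mu)}{\Gamma(\xi+1-\xi_\mu)},\\
Q_\xi(X)&:=\frac{\Gamma(\xi+\frac23)\Gamma(\xi-\frac16)}{\Gamma(2\xi+1)}\,X^{\xi-\frac12}F(\xi-\tfrac16,\xi+\tfrac13;2\xi+1;X),\\
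Z_\nu(X)&:=\sum_{n\ge0}(-1)^nW(\xi_\nu+n)\,Q_{\xi_\nu+n}(X).
\end{align*}
Since $\cN$ is invariant under $\mu\mapsto1-\mu$, we can rewrite (\ref{series}) as
\begin{equation}\label{series2}
S_\nu=\sum_{\xi\in\xi_\nu+\Z_{\ge0}}W(\xi)\frac{\Gamma(\xi-\frac16)}{\Gamma(\xi+\frac76)}.
\end{equation}

\begin{lemma}\label{conv}
$Z_\nu$ is of type $\nu-\frac23$. It is continuous on $\Hc\setminus\{0\}$, where it satisfies $|Z_\nu(X)|\le C(|X|^{-1/3}+|X|^{-5/12})$.
\end{lemma}

\begin{proof}
Let $w=(1-\sqrt{1-X})/(1+\sqrt{1-X})$, so that $X=4w/(1+w)^2$. For $X\in\Hc\setminus\{0\}$ we have $|w|\le1$ and $0\le\arg w\le\pi$. By (\ref{quad}),
$$
X^{\xi-\frac12}F(\xi-\tfrac16,\xi+\tfrac13;2\xi+1;X)=(4w)^{\xi-\frac12}(1+w)^{\frac23}F(2\xi-\tfrac13,-\tfrac13;2\xi+1;w).
$$
If $\re\xi\ge0$, then $|(2\xi-\frac13)_k|\le|(2\xi+1)_k|$. So the last series is dominated on $|w|\le1$ by $\sum_k|(-\frac13)_k|/k!=2$.

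By Stirling's formula, the gamma factor in $Q_\xi$ is $O(|4^{-\xi}\xi^{-1}|)$. Since $\sum_\mu\xi_\mu=\frac43$, we also have $W(\xi)=O(|\xi|^{-1/3})$. Hence
\begin{equation}\label{bound}
|W(\xi)Q_\xi(X)|\le C|\xi|^{-4/3}\,|w^{\xi-\frac12}|\,|1+w|^{2/3}\qquad(\re\xi\ge0,\ |\xi|\ge1).
\end{equation}
Therefore $Z_\nu$ is the product of $w^{\nu-2/3}(1+w)^{2/3}$ and a real power series in $w$ that is continuous on the closed unit disc. The lemma follows, because $|1+w|^2\le4/|X|$ and $\nu-\frac23>-\frac5{12}$.
\end{proof}

Let $\cP$ be the real span of the functions $1$ and $s_+^2$. Define two subspaces of $\R^{\cN}$:
$$
\cA:=\frac{\varepsilon}{\sin\theta}\,\cP,\qquad \cB:=\frac1{s_+\sin2\theta}\,\cP.
$$

\begin{lemma}\label{phases}
\begin{enumerate}
\item If $b\in\cA$, then $\sum b_\nu Z_\nu$ is real on $(1,\infty)$.
\item If $a\in\cB$, then $\sum a_\nu Z_\nu\in e^{-5\pi i/6}\R$ on $(1,\infty)$.
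\item Each $Z_\nu$ is locally H\"older continuous with exponent $\frac56$ on $\Hc\setminus\{0\}$, and $Z_\nu'(X)=O(|X|^{-4/3})$ as $X\to\infty$ in $\Hc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=\pi(\xi+\frac16)$, which agrees with the earlier notation at $\xi=\xi_\nu$. Then $s_+=\cos\pi\xi$, so the elements of $\cP$ are even $1$-periodic functions of $\xi$. For $R\in\cP$, let $\Theta$ be one of the functions
$$
R\cos\theta=R\sin\pi(\tfrac13-\xi),\qquad Rs_-=R\sin\pi(\xi-\tfrac16).
$$
Fix $X>1$ and consider
$$
I(\xi)=\frac{\Theta(\xi)W(\xi)Q_\xi(X)}{\prod_{\mu}\sin\pi(\xi_\mu-\xi)}.
$$
Away from the poles, the quotient of $\Theta$ by the product of sines is $O(e^{-\pi|\im\xi|})$. By (\ref{bound}), $I(\xi)=O(|\xi|^{-4/3})$ on the imaginary axis and on large right semicircles that stay at a fixed distance from the poles.

The poles in $\re\xi\ge0$ are simple, and they lie at the points $\xi_\nu+n$ and at $\frac16$. We have $\Theta(\xi+1)=-\Theta(\xi)$. By (\ref{eta}), $\prod_{\mu\ne\nu}\sin\pi(\mu-\nu)=-2\varepsilon\eta\sin2\theta$. The residue theorem therefore gives
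\begin{equation}\label{barnes}
\frac1{2\pi}\int_0^\infty\big(I(it)+I(-it)\big)\,dt=-\frac1{2\pi\eta}\sum\frac{\varepsilon\,\Theta(\xi_\nu)}{\sin2\theta}Z_\nu(X)+C_0\,\Theta(\tfrac16)X^{-1/3},
\end{equation}
with $C_0\in\R$. The vector $\varepsilon\Theta(\xi_\nu)/\sin2\theta$ runs over $\cA$ for $\Theta=R\cos\theta$, and over $\cB$ for $\Theta=Rs_-$.

By (\ref{conn}),
$$
Q_\xi=\Gamma(\tfrac56)\frac{\Gamma(\xi-\frac16)}{\Gamma(\xi+\frac76)}\,P_\xi+\Gamma(-\tfrac56)\frac{\Gamma(\xi+\frac23)}{\Gamma(\xi+\frac13)}\,(1-X)^{5/6}\tilde P_\xi,
$$
where
\begin{align*}
P_\xi&=X^{\xi-\frac12}F(\xi-\tfrac16,\xi+\tfrac13;\tfrac16;1-X),\\
\tilde P_\xi&=X^{\xi-\frac12}F(\xi+\tfrac76,\xi+\tfrac23;\tfrac{11}6;1-X).
\end{align*}
By (\ref{euler}), $P_\xi$ and $\tilde P_\xi$ are even in $\xi$. In particular they are real for imaginary $\xi$. The reflection formula
$$
\frac{\Gamma(\xi+a)}{\Gamma(\xi+1-a)}=\frac1\pi\,\Gamma(a+\xi)\Gamma(a-\xi)\sin\pi(a-\xi)
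$$
shows that $W(\xi)/\prod_\mu\sin\pi(\xi_\mu-\xi)$ is odd. It also shows that the coefficients of $P_\xi$ and $\tilde P_\xi$ are even functions multiplied by $\sin\pi(\xi+\frac16)$ and $\sin\pi(\xi+\frac13)$ respectively.

If $\Theta=R\sin\pi(\frac13-\xi)$, then the term of $I$ that contains $\tilde P_\xi$ is odd, so it cancels in (\ref{barnes}). What remains is real. This proves 1. If $\Theta=R\sin\pi(\xi-\frac16)$, then the term that contains $P_\xi$ cancels and $\Theta(\frac16)=0$. What remains is a real multiple of $(1-X)^{5/6}\in e^{-5\pi i/6}\R$. This proves 2.

Next we show that $\cA\oplus\cB=\R^{\cN}$. Suppose that $R_1\cos\theta+R_2s_-$ vanishes on $\cN$, with $R_1,R_2\in\cP$. After multiplication by $e^{3i\theta}$ it is a polynomial of degree at most three in $e^{2i\theta}$, so it vanishes identically. Since $\cos\theta/s_-$ is not even in $\xi$, we get $R_1=R_2=0$.

It is therefore enough to prove 3 for the combinations in 1 and 2. By Schwarz reflection, the first extends holomorphically across $(0,\infty)$. So does the second after division by $(1-X)^{5/6}$; its singularity at $1$ is removable because it is $O(|1-X|^{-5/6})$. Each $Z_\nu$ also extends across $(-\infty,0)$. The continuations of the $Z_\nu$ obtained in this way are $O(|X|^{-1/3})$ at infinity, and Cauchy's estimate gives the bound on $Z_\nu'$.
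\end{proof}

\subsection{The Euler transform}

For $X\in\Hc\setminus\{0\}$, define
\begin{equation}\label{gdef}
g_\nu(X):=X^{-1/3}\left(\int_0^1\frac{Z_\nu(rX)-Z_\nu(X)}{(1-r)^{4/3}}\,dr-3Z_\nu(X)\right).
\end{equation}
Up to a constant factor, this is Marchaud's form of the derivative of order $\frac13$.

\begin{lemma}\label{transform}
The function $g_\nu$ is of type $\nu-1$. It has a decomposition $g_\nu=h_\nu+G_\nu$ with the following properties:
\begin{enumerate}
\item $h_\nu$ is of type $0$ and $G_\nu$ is real on $(0,\infty)$. Both are continuous on $\Hc\setminus\{0\}$ and are $O(|X|^{-2/3})$ at infinity.
\item If $b\in\cA$, then $\sum b_\nu h_\nu=0$.
\item If $a\in\cB$, then $\sum a_\nu\big(h_\nu+\frac{s_+}{2\sin\theta}G_\nu\big)$ is purely imaginary on $(1,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The type of $g_\nu$ is clear from (\ref{gdef}), since $\C\setminus[1,\infty)$ is star-shaped. The function $g_\nu$ is continuous by Lemmas \ref{conv} and \ref{phases}, because $\frac56>\frac13$. For large $|X|$, we use Lemma \ref{conv} for $r<\frac12$ and the bound on $Z'_\nu$ for $r>\frac12$. This gives $g_\nu=O(|X|^{-2/3})$.

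Write $Z_\nu=X^{\nu-2/3}H(X)$ and let $\tilde Z_\nu(X)=X^{\nu-2/3}H(-X)$. This function satisfies the bound of Lemma \ref{conv} and is real on $(0,\infty)$. For $t>0$ we have $Z_\nu(-t)=e^{i(\theta-2\pi/3)}\tilde Z_\nu(t)$. On $\Hc\setminus(-\infty,0]$, define the continuous functions
$$
N_\nu(X)=\int_0^\infty\frac{\tilde Z_\nu(t)}{(X+t)^{4/3}}\,dt,\qquad
J_\nu(X)=\int_0^\infty\frac{Z_\nu(X+t)-Z_\nu(X)}{t^{4/3}}\,dt.
$$
The function $N_\nu$ is real on $(0,\infty)$. By analytic continuation from $X>0$,
$$
N_\nu(X)=X^{-1/3}\int_0^\infty(1+r)^{-4/3}\tilde Z_\nu(rX)\,dr.
$$
Hence $N_\nu$ extends continuously to $\Hc\setminus\{0\}$ and is $O(|X|^{-2/3})$ at infinity.

For $X\in\HH$, apply Cauchy's theorem to $t\mapsto(X-t)^{-4/3}(Z_\nu(t)-Z_\nu(X))$ in the region above the path $(-\infty,0]\cup[0,X]\cup[X,X+\infty)$. The singularities at $0$ and $X$ are integrable, and the function is $O(|t|^{-4/3})$ at infinity. The first two pieces of the path contribute $e^{i(\theta-2\pi/3)}N_\nu+g_\nu$. On the last piece $\arg(X-t)=-\pi$, so it contributes $e^{4\pi i/3}J_\nu$. Therefore
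\begin{equation}\label{contour}
g_\nu=e^{i\pi/3}\big(J_\nu+e^{i\theta}N_\nu\big).
\end{equation}
By continuity, this also holds for $X>0$.

Set $G_\nu=-2\kappa\sin\theta\,N_\nu$ and $h_\nu=g_\nu-G_\nu$. For $0<X<1$, multiply (\ref{contour}) by $e^{-i\pi/3}$ and take imaginary parts. Since $g_\nu$ and $Z_\nu$ are real on $(0,1)$, we obtain
$$
h_\nu(X)=-2\kappa\int_1^\infty\frac{\im Z_\nu(t)}{(t-X)^{4/3}}\,dt.
$$
So $h_\nu$ is of type $0$, which completes the proof of 1. Part 2 follows from this formula and Lemma \ref{phases}.

Let $a\in\cB$ and $X>1$. By Lemma \ref{phases}, $e^{i\pi/3}\sum a_\nu J_\nu(X)$ is purely imaginary. By (\ref{contour}), so is $\sum a_\nu(g_\nu-c_+N_\nu)$. Since $2\kappa\sin\theta+c_+=\kappa s_+$, we have
$$
g_\nu-c_+N_\nu=h_\nu-\kappa s_+N_\nu=h_\nu+\frac{s_+}{2\sin\theta}G_\nu.
$$
This proves 3.
\end{proof}

\subsection{The potentials}

Let $\lambda_\nu=1/(s_-\sin^2\theta)$, and define
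\begin{equation}\label{pot}
y_\nu(X):=\lambda_\nu\int_0^X\frac{g_\nu(t)\,dt}{\sqrt{1-t}},\qquad
p^\pm(X):=-\sum e^\pm\lambda_\nu\int_0^X\frac{h_\nu(t)\,dt}{\sqrt{1-t}}.
\end{equation}

\begin{proposition}\label{solution}
The functions (\ref{pot}) satisfy the hypotheses of Proposition \ref{reduction}.
\end{proposition}

\begin{proof}
They have the required types. Their derivatives are $O(|X|^{-3/4})$ at $0$, $O(|1-X|^{-1/2})$ at $1$ and $O(|X|^{-7/6})$ at infinity, so they are admissible.

Let $\partial=\sqrt{1-X}\,\frac d{dX}$. The square root is imaginary on $(1,\infty)$. So we must show that $\partial A^\pm$ and $\partial B^\pm$ are real there, and that $\partial C^\pm$ is purely imaginary.
\begin{enumerate}
\item We have $\partial A^\pm=\sum e^\pm\lambda_\nu G_\nu$, which is real.

\item By (\ref{eta}),
$$
\partial B^+=\sum\frac{\varepsilon s_+^2}{\eta\sin\theta}\,g_\nu,\qquad \partial B^-=\sum\frac{\varepsilon}{\sin\theta}\,g_\nu.
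$$
Both coefficient vectors lie in $\cA$. By Lemma \ref{transform} we may replace $g_\nu$ with $G_\nu$, so both sums are real.

\item Define the vectors
$$
m^\pm=e^\pm\lambda(\cos2\theta\pm\kappa\sin2\theta),\qquad a^\pm=\frac{2\sin\theta}{s_+}m^\pm,\qquad b^\pm=m^\pm-e^\pm\lambda-a^\pm.
$$
Then
$$
\partial C^\pm=\sum\big(m^\pm_\nu g_\nu-e^\pm\lambda_\nu h_\nu\big)=\sum a_\nu^\pm\Big(h_\nu+\frac{s_+}{2\sin\theta}G_\nu\Big)+\sum b_\nu^\pm h_\nu.
$$
By Lemma \ref{transform}, it suffices to show that $a^\pm\in\cB$ and $b^\pm\in\cA$. The following identities hold for all $\theta$:
\begin{gather*}
\cos2\theta\pm\kappa\sin2\theta=\mp4\kappa s_\mp c_\mp=1\pm4\kappa c_\pm\sin\theta,\qquad c_\pm\cos\theta=s_\mp^2-\tfrac14,\\
c_+s_++2c_-s_-=\tfrac{\sqrt3}2(1-2s_+^2),\qquad c_-+2c_+=-\sqrt3\,s_-.
\end{gather*}
Together with (\ref{eta}), they give
\begin{align*}
a^+&=-\frac{8\kappa c_-}{s_+\sin\theta}=\frac{4\kappa(1-4s_+^2)}{s_+\sin2\theta},\\
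a^-&=\frac{8\kappa\varepsilon c_+}{s_-\sin\theta}=\frac{4\kappa(4\eta^2-s_+^2)}{\eta\,s_+\sin2\theta},\\
b^+&=\frac{4\kappa}{\sin\theta}\Big(\frac{c_+}{s_-}+\frac{2c_-}{s_+}\Big)=\frac{2\varepsilon(1-2s_+^2)}{\eta\sin\theta},\\
b^-&=-\frac{4\kappa\varepsilon(c_-+2c_+)}{s_-\sin\theta}=\frac{4\varepsilon}{\sin\theta}.
\end{align*}
The first two vectors lie in $\cB$ and the last two lie in $\cA$.\qedhere
\end{enumerate}
\end{proof}

\section{The effective conductivity}\label{sec:formula}

It remains to evaluate the potentials at the centers of the hexagons.

\begin{lemma}\label{periods}
There is a non-zero constant $C_1$, independent of $\nu$, such that $Y_\nu=C_1\lambda_\nu S_\nu$.
\end{lemma}

\begin{proof}
For $x>0$, let $M_\nu(x)=\int_0^x(x-t)^{-1/3}\tilde Z_\nu(t)\,dt$. This function is $O(x^\nu)$ at $0$ and $O(x^{1/3})$ at infinity. Its derivative is
$$
M_\nu'(x)=x^{-1/3}\tilde Z_\nu(x)-\frac13\int_0^x\frac{\tilde Z_\nu(t)-\tilde Z_\nu(x)}{(x-t)^{4/3}}\,dt.
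$$
Comparing with (\ref{gdef}), we see that $g_\nu(-x)=3e^{i\theta}M'_\nu(x)$. We evaluate (\ref{pot}) along the negative axis, integrate by parts and apply Fubini's theorem:
\begin{align*}
\frac{Y_\nu}{\lambda_\nu}&=-3\int_0^\infty\frac{M_\nu'(x)\,dx}{(1+x)^{1/2}}=-\frac32\int_0^\infty\frac{M_\nu(x)\,dx}{(1+x)^{3/2}}\\
&=-\frac32\,\frac{\Gamma(\frac23)\Gamma(\frac56)}{\Gamma(\frac32)}\int_0^\infty\frac{\tilde Z_\nu(t)\,dt}{(1+t)^{5/6}}.
\end{align*}
The signs $(-1)^n$ in $Z_\nu$ cancel on the negative axis. By (\ref{euler}),
$$
\frac{\tilde Z_\nu(t)}{(1+t)^{5/6}}=\sum_{\xi\in\xi_\nu+\Z_{\ge0}}W(\xi)\frac{\Gamma(\xi+\frac23)\Gamma(\xi-\frac16)}{\Gamma(2\xi+1)}\,t^{\xi-\frac12}F(\xi+\tfrac76,\xi+\tfrac23;2\xi+1;-t).
$$
The estimate (\ref{bound}) allows us to integrate term by term. By (\ref{mellin}) with $p=\xi+\frac12$, the integral of the term with index $\xi$ is
$$
\Gamma(\tfrac23)\Gamma(\tfrac16)\,W(\xi)\frac{\Gamma(\xi-\frac16)}{\Gamma(\xi+\frac76)}.
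$$
The lemma follows from (\ref{series2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The value of $s_-$ is $\frac12(1-q)\sin\pi\alpha$ at $\nu=\alpha$ and $\frac12(1+q)\sin\pi\alpha$ at $\nu=1-\alpha$. By Lemma \ref{periods}, $(Y_\alpha,Y_{1-\alpha})$ is a non-zero multiple of $\big((1+q)S_\alpha,(1-q)S_{1-\alpha}\big)$. Propositions \ref{reduction} and \ref{solution} give
$$
q\big((1+q)S_\alpha+(1-q)S_{1-\alpha}\big)=f(\sigma)\big((1+q)S_\alpha-(1-q)S_{1-\alpha}\big).
$$
If the bracket on the right were zero, then both brackets would be zero, and so $(1-q)S_{1-\alpha}=0$. This is impossible, because $q\ne1$ and every term of $S_{1-\alpha}$ is positive.
\end{proof}

\section{Differential transcendence}

A meromorphic germ is \textit{differentially algebraic} if it satisfies a non-trivial polynomial differential equation as in Theorem \ref{trans}. By Theorem \ref{main},
\begin{equation}\label{ratio}
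r(\sigma):=\frac{S_{1-\alpha}}{S_\alpha}=\frac{1+q}{1-q}\cdot\frac{f-q}{f+q}.
\end{equation}
We will show that $r$ is not differentially algebraic by following it to distant sheets of the curve $\cos2\pi\alpha+\cos2\pi\beta=-1$, on which the exponents (\ref{exponents}) lie.

\subsection{Analytic continuation}

Regard $\alpha$ and $\beta$ in (\ref{series}) as independent complex variables. The summand is $O(|x|^{-5/3})$ for large $x$, locally uniformly. So $S_\alpha$ and $S_{1-\alpha}$ are meromorphic on $\C^2$, and we write them as $S_\nu(\alpha,\beta)$. Their poles lie on lines on which one of $\alpha$, $\alpha+\beta$, $\alpha-\beta$ is constant. None of these three functions is constant along a branch of $(\alpha(\sigma),\beta(\sigma))$, because $\cos2\pi\alpha+\cos(2\pi\alpha+C)$ cannot be identically $-1$.

Therefore both series continue meromorphically in $\sigma$ along any path that avoids $0,-\frac12,-1,-2$. So does $r$, since $S_\alpha>0$ for $0<\sigma<1$.

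Fix a small closed disc $D$ with center in $(0,1)$, on which $\frac13<\re\alpha<\frac12$ and $\alpha\pm\beta\notin\frac13\Z$.

\begin{lemma}\label{sheets}
For every $n\in\Z$, the function $r_n:=S_{1-\alpha}(\alpha,\beta+n)/S_\alpha(\alpha,\beta+n)$ on $D$ is a meromorphic continuation of $r$.
\end{lemma}

\begin{proof}
The functions $\alpha$ and $\beta$ extend to $\im\sigma>0$ by the principal branch of the arccosine. There $\beta\to0$ as $\sigma\to-\frac12$, and $\beta\to\frac12$ as $\sigma\to\infty$. Both points are square root branch points of $\beta$. Neither is a branch point of $\alpha$, since $\cos2\pi\alpha$ takes the values $-2$ and $0$ there.

Consider a loop that approaches one of these points through the upper half-plane, circles it once and returns. The two loops act by $(\alpha,\beta)\mapsto(\alpha,-\beta)$ and $(\alpha,\beta)\mapsto(\alpha,1-\beta)$. Their compositions include all integer translations of $\beta$.
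\end{proof}

\subsection{Asymptotics on distant sheets}

Let $\psi=\Gamma'/\Gamma$. For $\nu\in\{\alpha,1-\alpha\}$, set
\begin{gather*}
\tau_\nu=\frac{\sin\pi(\nu-\beta)}{\sin\pi(\nu-\beta-\frac13)},\qquad K(\nu)=\psi(\nu-\tfrac13)+\psi(\nu+\tfrac13),\\
d_\nu=-\frac12K(\nu)-\frac\pi2\cot\pi(\nu-\beta).
\end{gather*}

\begin{lemma}\label{asym}
There are real constants $L_n=\log n+O(1)$ such that, for $\nu\in\{\alpha,1-\alpha\}$ and uniformly on $D$,
$$
n^{2/3}S_\nu(\alpha,\beta+n)=\tau_\nu(L_n+d_\nu)+O(n^{-2/3})\qquad(n\to+\infty).
$$
\end{lemma}

\begin{proof}
Let $\rho(y)=\Gamma(y-\frac13)/\Gamma(y)$. Then
$$
S_\nu(\alpha,\beta+n)=\sum_{k\ge0}\omega_k\,\rho(\nu+\beta+k+n)\,\rho(1+\nu-\beta+k-n),
$$
where
$$
\omega_k=(\nu+k-\tfrac16)\frac{\Gamma(\nu+k-\frac13)}{\Gamma(\nu+k+1)}\,\rho(2\nu+k)\rho(1+k)=\frac1{k+1}+O\big((k+1)^{-2}\big).
$$
By Stirling's formula, $\rho(y+j)=j^{-1/3}(1+O(1/j))$ as $j\to+\infty$. The reflection formula gives $\rho(y)=\tau_\nu\,\rho(\frac43-y)$ for $y\in\nu-\beta+\Z$. Hence, for $k\neq n$, the term of $n^{2/3}S_\nu(\alpha,\beta+n)$ with index $k$ is
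$$
\omega_k\,\Big|1-\frac{k^2}{n^2}\Big|^{-1/3}\Big(1+O\Big(\frac1{|n-k|}\Big)\Big)\times\begin{cases}\tau_\nu&\text{if }k<n,\\1&\text{if }k>n.\end{cases}
$$
The term with $k=n$ is $O(n^{-2/3})$. The displayed error terms contribute $O(n^{-2/3})$ for $|k-n|\le n/2$ and $O(n^{-1}\log n)$ for the other $k$. Let $\Omega=\sum_{k\ge0}(\omega_k-\frac1{k+1})$. The differences $\omega_k-\frac1{k+1}$ contribute $\tau_\nu\Omega+O(1/n)$. Comparison with integrals gives
\begin{align*}
L_n'&:=\sum_{0\le k<n}\frac{(1-k^2/n^2)^{-1/3}}{k+1}=\log n+O(1),\\
\sum_{k>n}\frac{(k^2/n^2-1)^{-1/3}}{k+1}&=\int_1^\infty\frac{dt}{t(t^2-1)^{1/3}}+O(n^{-2/3})=\frac\pi{\sqrt3}+O(n^{-2/3}).
\end{align*}
Therefore
\begin{equation}\label{asym1}
n^{2/3}S_\nu(\alpha,\beta+n)=\tau_\nu\Big(L_n'+\Omega+\frac{\pi}{\sqrt3\,\tau_\nu}\Big)+O(n^{-2/3}).
\end{equation}

To find $\Omega$, apply (\ref{dougall}) with $(a_1,a_2,a_3,a_4)=(\nu-\frac16,\frac56-\nu,-\frac16,\frac12-\delta)$, where $\delta>0$ is small:
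$$
\sum_{k\ge0}\omega_k\frac{\Gamma(\nu+k+\frac13-\delta)}{\Gamma(\nu+k+\frac13+\delta)}
=\frac{\Gamma(\delta)}2\cdot\frac{\Gamma(\frac23)\,\Gamma(\nu-\frac13)\,\Gamma(\nu+\frac13-\delta)}{\Gamma(\frac23+\delta)\,\Gamma(\nu-\frac13+\delta)\,\Gamma(\nu+\frac13)}.
$$
The summand is $(k+1)^{-1-2\delta}+O((k+1)^{-2})$, uniformly in $\delta$. Subtracting $\zeta(1+2\delta)$ and letting $\delta\to0$, we get $\Omega=-\frac12K(\nu)+C_2$, where $C_2$ is an absolute real constant.

Finally, $1/\tau_\nu=\frac12-\frac{\sqrt3}2\cot\pi(\nu-\beta)$. So (\ref{asym1}) is the required formula, with $L_n=L_n'+C_2+\frac{\pi}{2\sqrt3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
Suppose that $f$ is differentially algebraic. By (\ref{ratio}) and Theorem \ref{da}, so is $r$. Let $P[r]=0$ be a non-trivial polynomial differential equation for $r$. By Lemma \ref{sheets}, $P[r_n]=0$ on $D$ for every $n$.

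For $L\in\C$, define the following meromorphic function of $\sigma$:
$$
\Phi_L:=\phi\cdot\frac{L+d_{1-\alpha}}{L+d_\alpha},\qquad\text{where }\ \phi=\frac{\tau_{1-\alpha}}{\tau_\alpha}.
$$
For large $|L|$, these functions are holomorphic and uniformly bounded on $D$. By Lemma \ref{asym}, $r_n-\Phi_{L_n}=O(n^{-2/3})$ on $D$. Cauchy's estimates then give $P[\Phi_{L_n}](\sigma)=O(n^{-2/3})$ at every interior point $\sigma$ of $D$.

For fixed $\sigma$, the expression $P[\Phi_L](\sigma)$ is a rational function of $L$. Along the sequence $L_n\sim\log n$, it decays faster than any power of $L$. Hence it is identically zero, and $\Phi_L$ is differentially algebraic for every large $L$.

Using $\psi(1-x)-\psi(x)=\pi\cot\pi x$ and (\ref{eta}), we compute
\begin{align*}
d_{1-\alpha}-d_\alpha&=-\frac\pi2\Big(\cot\pi(\alpha+\tfrac13)+\cot\pi(\alpha-\tfrac13)-\cot\pi(\alpha+\beta)-\cot\pi(\alpha-\beta)\Big)\\
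&=-\frac\pi2\sin2\pi\alpha\,\Big(\frac1\eta-\frac1{2\eta}\Big).
\end{align*}
This is a non-zero elementary function of $\sigma$, and so is $\phi$. It follows that
$$
d_\alpha=\frac{\phi\,(d_{1-\alpha}-d_\alpha)}{\Phi_L-\phi}-L
$$
is differentially algebraic. Therefore so is $K(\alpha(\sigma))$, and hence so is the meromorphic function $K$. But
$$
K(\nu+\tfrac13)+K(\nu-\tfrac13)-K(\nu)=2\psi(\nu)+\frac1{\nu-\frac13}-\frac1{\nu-\frac23}.
$$
Thus $\psi$, and with it $\Gamma$, is differentially algebraic. This contradicts H\"older's theorem (Theorem \ref{da}).

Finally, suppose that $\sigma_e$ satisfies a non-trivial polynomial equation with coefficients in $\C[\sigma_1,\sigma_2,\sigma_3]$. After dividing by a power of $\sigma_2-\sigma_3$ and using continuity, we may assume that the equation is non-trivial on the plane $\sigma_2=\sigma_3$. It is then non-trivial on a line $\sigma_2=\sigma_3=a$ with $a>0$. Since $\sigma_e(a\sigma,a,a)=af(\sigma)$, this makes $f$ algebraic, a contradiction.
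\end{proof}

\section{Three distinct conductivities}

The symmetries of the honeycomb carry Theorem \ref{main} over to three arbitrary conductivities, up to an error of ninth order in the contrast.

\begin{corollary}\label{three}
Let $\sigma_j=e^{m+x_j}$ with $x_1+x_2+x_3=0$, and let $\ell=\big(\frac32(x_1^2+x_2^2+x_3^2)\big)^{1/2}$. As $\ell\to0$,
$$
\log\sigma_e(\sigma_1,\sigma_2,\sigma_3)=m+\frac{27\,x_1x_2x_3}{2\ell^3}\Big(\log f(e^\ell)-\frac\ell3\Big)+O(\ell^9).
$$
\end{corollary}

\begin{proof}
By Section \ref{basic}, $\log\sigma_e-m$ is an analytic, symmetric and odd function of $(x_1,x_2,x_3)$. The symmetric polynomials on the plane $x_1+x_2+x_3=0$ are generated by $\ell^2$ and $x_1x_2x_3$. Only odd powers of $x_1x_2x_3$ can occur in the Taylor series, so
$$
\log\sigma_e-m=x_1x_2x_3\,R(\ell^2)+O(\ell^9)
$$
for some polynomial $R$. For the conductivities $(e^\ell,1,1)$ we have $m=\ell/3$ and $x_1x_2x_3=2\ell^3/27$. This determines $R(\ell^2)$ up to $O(\ell^6)$.
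\end{proof}

The formula has no error term when two conductivities are equal, or when $\sigma_i\sigma_j=\sigma_k^2$ for some ordering of the colors. Our construction uses the reflection in the real axis, which exchanges two colors, so it does not apply to three arbitrary conductivities. Finding a closed formula in that case remains open.

\section{Appendix}

The following identities for the Gauss hypergeometric function are in \cite{AS64}, Section 15.3. They hold for $X\in(0,1)$ and extend by analytic continuation. In the last one, $c-a-b\notin\Z$.
\begin{align}
F(a,b;c;X)&=(1-X)^{c-a-b}F(c-a,c-b;c;X),\label{euler}\\
F(a,a+\tfrac12;c;X)&=(1+w)^{2a}F(2a,2a-c+1;c;w),\quad w=\frac{1-\sqrt{1-X}}{1+\sqrt{1-X}},\label{quad}\\
\frac{F(a,b;c;X)}{\Gamma(c)}&=\frac{\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}F(a,b;a+b-c+1;1-X)\label{conn}\\
&\quad+\frac{\Gamma(a+b-c)}{\Gamma(a)\Gamma(b)}(1-X)^{c-a-b}F(c-a,c-b;c-a-b+1;1-X).\nonumber
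\end{align}
For $0<p<\min(a,b)$, Mellin inversion of Barnes' integral gives
\begin{equation}\label{mellin}
\int_0^\infty t^{p-1}F(a,b;c;-t)\,dt=\frac{\Gamma(c)\Gamma(p)\Gamma(a-p)\Gamma(b-p)}{\Gamma(a)\Gamma(b)\Gamma(c-p)}.
\end{equation}

\begin{theorem}[Dougall's ${}_5F_4$ sum, \cite{Bai35} Section 4.4]
Suppose that $\re(a_1+a_2+a_3+a_4)<1$ and that no term of the series below has a pole. Then
\begin{equation}\label{dougall}
\sum_{\xi\in a_1+\Z_{\ge0}}\xi\prod_{j=1}^4\frac{\Gamma(\xi+a_j)}{\Gamma(\xi+1-a_j)}
=\frac{\Gamma(1-a_1-a_2-a_3-a_4)\prod_{j=2}^4\Gamma(a_1+a_j)}{2\prod_{2\le j<k\le4}\Gamma(1-a_j-a_k)}.
\end{equation}
\end{theorem}

\begin{theorem}[\cite{Hol87}, \cite{Ost20}; see also \cite{Rub89}]\label{da}
Differentially algebraic germs are closed under the field operations, composition and functional inversion. In particular, they include the elementary functions. The gamma function is not differentially algebraic.
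\end{theorem}

\end{document}
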